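\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{Stability and the Contact in the BCS-BEC crossover for attractive potentials of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a Fermi gas with a purely attractive potential of range $\sigma$ in mean-field theory, keeping the Hartree and Fock terms. The grand potential of this model is unbounded below. We prove that near the resonance, and for small $k_F\sigma$, the homogeneous BCS state is nevertheless its unique minimizer among all local quasi-free perturbations, with no symmetry imposed, as long as the density stays below a value of order $\sigma^{-3}$. A barrier of order $\hbar^2/m\sigma^2$ separates the gas from collapse, and both orders are optimal. For the exponential potential we show that the Contact is analytic at every range and we derive the scaling form of its peak, which had been read as a sign of a quantum phase transition. What changes with the range is the stability of the gas: at unitarity the homogeneous state is a saddle point for all $k_F\sigma\ge 6/5$.
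\end{abstract}
\maketitle

Near a broad Feshbach resonance, a two-component Fermi gas can be tuned from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a Bose-Einstein condensate (BEC) of molecules \cite{Leggett}. Calculations often represent the interaction by an attractive well of range $\sigma$, both in mean-field theory (MF) \cite{Parish,CPR,Neri} and in Monte Carlo work \cite{Forbes}. Caballero-Ben\'{\i}tez, Paredes and Romero-Roch\'{\i}n \cite{CPR} solved the MF equations numerically for an exponential well, including the Hartree-Fock (HF) terms. They found that the Contact \cite{Tan} stays finite at unitarity and concluded that MF is valid across the crossover. They also found a peak of the Contact at inverse scattering length $1/a\approx 1/(4\sigma)$, and suggested that it becomes a quantum phase transition at large range.

This leaves open whether the homogeneous solution is stable at all. An attractive well collapses at high density \cite{Fregoso}, which is a standing objection to such models \cite{Forbes}, and Monte Carlo data show an instability at large effective range \cite{Schonenberg}. The rigorous results known to us do not cover this situation. The homogeneous state is known to be optimal among inhomogeneous ones when the HF terms are dropped \cite{HSreview,Deuchert}. Br\"aunlich, Hainzl and Seiringer keep these terms but require a stabilizing repulsion, and they treat either translation invariant states \cite{BHS} or the dilute limit of bound pairs \cite{BHS2}. Goto's recent many-body stability theorem \cite{Goto} concerns strictly zero range. We shall prove that, at small range, the purely attractive MF gas is metastable against arbitrary quasi-free perturbations, unitarity included. This is statement (III) below, our main result. Statements (I), (II) and (IV) settle the nature of the proposed transition.

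The system is a balanced mixture of density $n=2\rho=k_F^3/3\pi^2$, with Hamiltonian
\begin{equation}
H=\sum_i\frac{p_i^2}{2m}-V_0\sum_{i<j}w\big((x_i-x_j)/\sigma\big).
\end{equation}
We set $\hbar=2m=\sigma=1$. The parameters are then the depth $g=2mV_0\sigma^2/\hbar^2$ and the Fermi momentum $\tilde\sigma=k_F\sigma$, with $\rho=\tilde\sigma^3/6\pi^2$. We assume that $w$ is radial and positive, that $w(0)=1$ and $\int(1+|x|)w<\infty$, and that its Fourier transform $\hat w$ is strictly positive and integrable. In particular $w\le1$. The exponential, Gaussian and P\"oschl-Teller wells all qualify. We write $\int_p=\int d^3p/(2\pi)^3$. On functions of momentum, $w$ denotes the operator $(wu)(p)=\int_k\hat w(p-k)u(k)$, which satisfies $0\le w\le1$.

The BCS ansatz is described by $f(p)=v_p^2$ and $F(p)=u_pv_p$. We allow all pairs with $|F|^2\le f(1-f)$ and $\int_pf=\rho$. The energy density is
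\begin{equation}
e=2\int_pp^2f+g\langle f,wf\rangle-g\langle F,wF\rangle-e_H,\qquad e_H=2g\hat w(0)\rho^2 .\label{e}
\end{equation}
Its variational equations are
\begin{equation}
\xi=E\,(1-2f),\qquad \Delta=2EF,\qquad E=\sqrt{\xi^2+\Delta^2},\label{gap}
\end{equation}
where $\Delta=gwF$, $\xi=p^2+\Sigma-\nu$ and $\Sigma=gwf$. The chemical potential is $\mu=\nu-g\hat w(0)n$.

The two-body problem is governed by the compact operator $B=\sqrt w\,(2p^2)^{-1}\sqrt w$. Its kernel is positive, so its largest eigenvalue $1/g_c$ is simple and has a positive eigenfunction. The first resonance occurs at $g=g_c$. The binding energy $E_B(g)=-\inf\mathrm{spec}\,(2p^2-gw)$ vanishes for $g\le g_c$, and the scattering length is
\begin{equation}
a=-\frac1{8\pi}\big\langle\sqrt w,(g^{-1}-B)^{-1}\sqrt w\big\rangle .\label{a}
\end{equation}
For the exponential well $w=e^{-r}$ one has $\hat w(0)=8\pi$ and \cite{Rarita}
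\begin{equation}
a=2\Big(\ln\frac{\sqrt{2g}}2+\gamma_E\Big)-\pi\frac{Y_0(\sqrt{2g})}{J_0(\sqrt{2g})},\label{aexp}
\end{equation}
where $\gamma_E$ is Euler's constant. Thus $g_c=2.891\ldots$ The crossover is the interval $0<g<g_1$, where $g_1$ is the first positive zero of $a$. We use $y=\sigma/a$ and $\tilde\eta=1/(k_Fa)=y/\tilde\sigma$.

We begin with the homogeneous solution.

(I) \emph{For all $g,\rho>0$ the energy (\ref{e}) has exactly one minimizer with $F\ge0$. It is radial and solves (\ref{gap}) with $\Delta>0$ everywhere. The minimal energy is real analytic in $(g,\rho)$.}

The argument adapts the Perron-Frobenius method used without HF terms in Ref.~\cite{HSgap}; see also Ref.~\cite{Siedentop} for a related Coulomb functional. Consider $\Omega_0=e+e_H-2\nu\rho$ at fixed $\nu$. Since $\Omega_0\ge\int_p(2p^2-2\nu-g)f$, minimizing sequences have bounded $\int_p(1+p^2)f$. The inverse Fourier transforms $\check f,\check F$ are then bounded in $H^1$. The constraint is convex, the density and the interaction terms pass to weak limits, and the kinetic energy is lower semicontinuous. Hence a minimizer exists. As $\hat w>0$, we may take $F=\sqrt{f(1-f)}$.

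Suppose that $f\not\equiv0$ but $F\equiv0$. By stationarity, $f=1$ where $\xi<0$ and $f=0$ where $\xi>0$. The function $\xi$ is $C^1$, tends to $+\infty$, and is nonpositive on a set of positive measure. Integration along parallel lines shows that $\int_p|\xi|^{-1}$ diverges on some ball. Let $u=(|\xi|+\epsilon)^{-1}$ on that ball and $u=0$ elsewhere, and put $I=\int_pu$. Replacing $f$ by $f+t^2u^2(1-2f)$, with the corresponding $F$, changes $\Omega_0$ by at most $t^2(2I-cI^2)+O(t^4)$, with $c>0$ independent of $\epsilon$. This is negative for small $\epsilon$ and $t$, a contradiction. Therefore $\Delta>0$, and pointwise minimization of the first variation gives (\ref{gap}).

The gap equation says that $hF=0$, where $h=2E-gw$. Expanding the square shows that
\begin{equation}
\langle u,hu\rangle=\frac g2\int_p\int_k\hat w(p-k)F(p)F(k)\Big|\frac{u(p)}{F(p)}-\frac{u(k)}{F(k)}\Big|^2 .
\end{equation}
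So $h\ge0$, and its kernel is spanned by $F$. For any other state $f'=f+\delta f$, $F'=F+\delta F$, Eq.~(\ref{gap}) gives the identity
\begin{equation}
\Omega_0'-\Omega_0=2\int_pE\big[\delta f^2+f'(1-f')-|F'|^2\big]+g\langle\delta f,w\,\delta f\rangle+\langle\delta F,h\,\delta F\rangle .\label{id}
\end{equation}
This proves uniqueness up to the phase of $F$, and with it radial symmetry. By uniqueness and compactness, $\rho$ is continuous in $\nu$. It vanishes for $\nu\le-g/2$. It is unbounded as $\nu\to\infty$, because $\Sigma\le g\hat w(0)\rho$ and $f\ge1/2$ where $\xi<0$. Every density is therefore attained.

For analyticity, consider the equations $\Sigma=gwf$, $\Delta=gwF$, $\int_pf=\rho$ for the unknowns $(\Sigma,\Delta,\nu)\in C_0\times C_0\times\mathbb R$, with $f,F$ defined by (\ref{gap}). Since $\inf E>0$, the functions $(1+p^2)^2f$ and $(1+p^2)F$ depend analytically on the unknowns in the supremum norm. Convolution with $\hat w$ is compact from these weighted spaces to $C_0$, so the linearization is Fredholm of index zero. A null vector, denoted by dots, satisfies $\int_p\dot f=0$ and $\dot\xi\dot f-\dot\Delta\dot F=-2E(\dot f^2+\dot F^2)$. Integrating,
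\[
2\int_pE\dot f^2+g\langle\dot f,w\dot f\rangle+\langle\dot F,h\dot F\rangle=0 .
\]
Thus $\dot f=0$. Then $2F\dot F=(1-2f)\dot f$ gives $\dot F=0$, and (\ref{gap}) gives $\dot\nu=0$. The implicit function theorem provides an analytic branch. Zero is a simple isolated lowest eigenvalue of $h$, and $hF=0$ along the branch, so $h\ge0$ persists. By (\ref{id}) the branch consists of minimizers, which proves (I).

We turn to the Contact, ${\cal C}=-V\,\partial e/\partial(1/a)$ at fixed density, and write $\tilde{\cal C}={\cal C}k_F/(N\epsilon_F)$ as in Ref.~\cite{CPR}.

(II) \emph{For the exponential well, $\tilde{\cal C}$ is positive and real analytic for all $\tilde\eta\in\mathbb R$ and $\tilde\sigma>0$. It satisfies}
\begin{equation}
\tilde{\cal C}=\Phi(\tilde\sigma\tilde\eta)\Big[\frac{4\tilde\sigma^2}{3\pi}+\frac{\theta}{2\tilde\sigma}\Big],\qquad|\theta|\le1,\qquad
\Phi(y)=\frac{dg}{dy}=\frac{g\,a^2J_0^2(\sqrt{2g})}{1-J_0^2(\sqrt{2g})} .\label{C}
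\end{equation}
\emph{The two-body function $\Phi$ has a single maximum, at a point $y_\infty$ with $0.21<y_\infty<0.24$.}

Indeed, by (\ref{a}) the meromorphic function $-a(g)$ maps the upper half plane into itself, and so does $y=1/a$. Its Herglotz representation gives $y'(g)=b+\sum_jb_j(g-z_j)^{-2}$, where $b\ge0$, $b_j>0$ and the $z_j$ are the zeros of $a$. On $(0,g_1)$ this is positive, strictly convex and divergent at both ends. Hence $g(y)$ is analytic on $\mathbb R$, and $\Phi=1/y'$ first increases and then decreases. The Bessel Wronskian turns (\ref{aexp}) into $a'(g)=(1-J_0^{-2})/g$, which gives the formula for $\Phi$. At $g=5.4,\,5.6,\,5.8$ the Bessel series give $\Phi=15.55,\,15.61,\,15.56$ and $y=0.2140,\,0.2268,\,0.2396$, and these values bracket the maximum. Finally, the Hellmann-Feynman theorem gives
\[
-\partial_ge=2\hat w(0)\rho^2+\rho\,\theta,\qquad\rho\,\theta=\langle F,wF\rangle-\langle f,wf\rangle .
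\]
Here $|\theta|\le1$ because $\int_p(f^2+F^2)=\rho$. The right side of the first equation is positive because $\langle f,wf\rangle\le\hat w(0)\rho^2$. This proves (II).

Equation (\ref{C}) determines the Contact with relative error at most $3\pi/(8\tilde\sigma^3)$, uniformly in $\tilde\eta$. At large range the peak lies at $\tilde\eta\simeq y_\infty/\tilde\sigma$, with height proportional to $\tilde\sigma^2$ and width proportional to $1/\tilde\sigma$. It sharpens because the fixed two-body curve $\Phi(y)$ is plotted against $y/\tilde\sigma$. The homogeneous solution has no singularity at any finite range.

At small range the peak has a different constant. From $f\ge F^2$ we get $e+e_H\ge-\rho E_B$. The trial states $f=\rho u^2$, with $u\ge0$ bounded, compactly supported and normalized, then show that $(e+e_H)/\rho\to-E_B$ as $\rho\to0$. These functions are concave in $g$, and $E_B$ is $C^1$ because it vanishes quadratically at threshold \cite{KS}. Hence $\theta\to E_B'(g)$ locally uniformly, and $\tilde\sigma\tilde{\cal C}\to\Phi E_B'/2$ uniformly in $y$. Second order perturbation theory gives $E_B''>0$ for $g>g_c$, so this limit has its maximum strictly above $y_\infty$. The rule $\tilde\eta_{\max}\approx1/(4\tilde\sigma)$ of Ref.~\cite{CPR} thus has the correct power in both limits, but no single constant is exact.

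We now come to the stability of the gas near unitarity. A general quasi-free state \cite{BLS} is an operator
\[
0\le\Gamma=\begin{pmatrix}\gamma&\alpha\\ \alpha^\dagger&1-\bar\gamma\end{pmatrix}\le1,\qquad\alpha^T=-\alpha,
\]
where $\gamma,\alpha$ act on $L^2(\mathbb R^3;\mathbb C^2)$. These conditions imply $\|\alpha\|\le1/2$ and $R=\gamma-\gamma^2-\alpha\alpha^\dagger\ge0$. The BCS state $\Gamma_0$ has $\gamma=f(p)$ and $\alpha=F(p)\tau$, where $\tau$ is the antisymmetric unit matrix in spin space. We denote differences from $\Gamma_0$ by $\delta\gamma$, $\delta\alpha$ and $\delta n(x)=n(x)-n$.

We call $\Gamma$ \emph{local} if $(1+p^2)^{1/2}(\Gamma-\Gamma_0)(1+p^2)^{1/2}$ is trace class. Such a perturbation may have any size and may extend over an arbitrarily large region. It may carry currents, magnetization or triplet pairs. By Wick's theorem it changes the grand potential by
\begin{equation}
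\delta\Omega=\Tr\xi\,\delta\gamma-\mathrm{Re}\,\Tr\Delta\tau^\dagger\delta\alpha+\frac g2\iint w\,\big(|\delta\gamma|^2-|\delta\alpha|^2\big)-D(\delta n,\delta n).\label{dO}
\end{equation}
Here $w=w(x-x')$, squared kernels are summed over spins, and $D(u,v)=\frac g2\iint w\,u(x)v(x')$ is a positive form. We measure compression by the largest number of atoms within one range,
\[
{\cal N}=\sup_x\int w(x-x')\,n(x')\,d^3x' .
\]
In the homogeneous gas ${\cal N}=\hat w(0)n$, which is of order $\tilde\sigma^3$.

(III) \emph{There are $\delta_*,{\cal N}_*>0$, depending only on $w$, such that the following holds if $\tilde\sigma<\delta_*$ and $|g-g_c|<\delta_*$. Every local state with ${\cal N}\le{\cal N}_*$ satisfies}
\begin{equation}
\delta\Omega\ \ge\ D(\delta n,\delta n)\ \ge\ \frac g2\,\|w*\delta n\|_\infty^2 ,\label{main}
\end{equation}
\emph{and $\delta\Omega=0$ only for $\Gamma=\Gamma_0$. Every path of local states, continuous in trace norm, that leads from $\Gamma_0$ to a state with $\delta\Omega<0$ crosses a barrier of height at least $V_0{\cal N}_*^2/8$. There is such a path on which ${\cal N}$ and $\delta\Omega/V_0$ are bounded by a constant depending only on $w$.}

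The condition on $g$ means that $\sigma/|a|$ is small. It allows $|\tilde\eta|$ up to order $1/\tilde\sigma$, so it covers the BCS, unitary and BEC regimes with the same constants. In the proof, $C$ and $c$ are positive constants that depend only on $w$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ the Hilbert-Schmidt norm.

First we isolate the positive part of $\delta\Omega$, as is done without HF terms in Refs.~\cite{HSreview,Deuchert}. Expanding $R$ around $\Gamma_0$ and using (\ref{gap}), the two linear terms of (\ref{dO}) equal $\Tr E(\delta\gamma^2+\delta\alpha\,\delta\alpha^\dagger+R)$. Therefore
\begin{equation}
\delta\Omega={\cal E}+\frac g2\iint w|\delta\gamma|^2-D(\delta n,\delta n),\qquad{\cal E}=\Tr E(\delta\gamma^2+R)+{\cal P},\label{split}
\end{equation}
with ${\cal P}=\Tr E\,\delta\alpha\,\delta\alpha^\dagger-\frac g2\iint w|\delta\alpha|^2$. For an operator $A$, let $A_q(p)$ be its momentum kernel at $(p,p-q)$. By antisymmetry of $\delta\alpha$, the factor $E$ in ${\cal P}$ may act on either momentum. Summing over spin components,
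\begin{equation}
{\cal P}=\frac12\int_q\langle\delta\alpha_q,h\,\delta\alpha_q\rangle=\frac12\int_q\langle\delta\alpha_q,h_q\,\delta\alpha_q\rangle,\qquad h_q=E(p)+E(p-q)-gw .\label{P}
\end{equation}
The operator $h_q$ is the average of $h$ and its translate by $q$. It is nonnegative, and it has no kernel for $q\ne0$, since $F(p)$ and $F(p-q)$ are not proportional. Thus ${\cal E}>0$ unless $\Gamma=\Gamma_0$. This holds for all $g$ and $\rho$, so only the Hartree term can destabilize the gas.

It remains to control $\delta n$ by ${\cal E}$. For the ideal gas this is achieved by the positive density Lieb-Thirring inequality \cite{FLLS}. That inequality does not apply here, because at resonance the pairing energy cancels the kinetic energy of the high momentum tail. We prove a substitute. \emph{For each sufficiently small $K>0$, and all $(g,\rho)$ in a $K$-dependent neighborhood of $(g_c,0)$, every local state admits a decomposition}
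\begin{equation}
\delta n=n_1+n_2,\qquad\int n_1^2\le CK\,{\cal E},\qquad n_2\ge0,\quad\int n_2\le CK^{-2}{\cal E}.\label{key}
\end{equation}
The constant $C$ does not depend on $K$ or on the size of the gap.

We need some properties of the homogeneous solution as $(g,\rho)\to(g_c,0)$. Both $\|\Sigma\|_\infty\le g\hat w(0)\rho$ and $\Delta_*=\sup\Delta\le g\|w\|_{L^2}\sqrt\rho$ tend to zero. Since $f\ge1/2$ where $\xi<0$, we have $\limsup\nu\le0$. Since $E\ge p^2-\nu$ and $hF=0$, we have $\nu\ge-E_B/2\to0$. Hence $\epsilon_0=\sup_p|E-p^2|\to0$. We take $K\le\min(1/10,\sqrt{g_c})$ and choose the neighborhood so that $g_c/2\le g\le2g_c$, $n\le K^3$ and $E_B+2\epsilon_0\le K^2/4$. Then $p^2/2\le E\le2p^2$ for $|p|\ge K$. Separating the center of mass motion also gives
\begin{equation}
h_q\ge q^2/2-E_B-2\epsilon_0\ge K^2/4\qquad(|q|\ge K).\label{hq}
\end{equation}

Let $z(p)$ be the Fourier transform of $\sqrt w$ times the normalized top eigenfunction of $B$. It is bounded and continuous, with $z(0)>0$ and $\int_p|z|^2/2p^2=1/g_c$. The inequality $h\ge0$ is equivalent to $gB_E\le1$, where $B_E=\sqrt w\,(2E)^{-1}\sqrt w$. Thus $\int_p|z|^2/2E\le1/g$. The contributions of $|p|>K$ to these two integrals agree in the limit. For small $K$, after shrinking the neighborhood, it follows that
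\begin{equation}
\int_{|p|<K}E^{-1}\le CK .\label{low}
\end{equation}
The low momentum parts of $B_E$ and $B$ therefore have trace at most $CK$, while the difference of their high momentum parts tends to zero in norm. As $K$ is arbitrary, $B_E\to B$ in norm. The second eigenvalue of $gB_E$ consequently stays below a constant smaller than one. The operator $g(2E)^{-1/2}w(2E)^{-1/2}$ has the same nonzero spectrum, and its top eigenvector is $\sqrt E F$. Writing $P$ for the projection on $|p|>K$, we obtain
\begin{equation}
\min_{s\in\mathbb C}\|P(u-sF)\|^2\le CK^{-2}\langle u,hu\rangle .\label{BS}
\end{equation}

Next let $\Lambda^2=4g_c$ and $d=\int_{|k|<\Lambda}F$. For $|k|>\Lambda$ we have $F\le\Delta_*/\Lambda^2$, and $\int_k\hat w=1$. The gap equation then gives $\Delta_*\le g\hat w(0)d+\Delta_*/2$. It also gives $\Delta(p)\ge gd\min_{|k|\le\Lambda+1}\hat w(k)$ for $|p|\le1$. Therefore
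\begin{equation}
F(p)\le\Delta_*/p^2\quad(|p|\ge K),\qquad F(p)\ge c\,\Delta_*/K^2\quad(K\le|p|\le10K).\label{F}
\end{equation}
In particular $\int_p(PF)^2\le C\Delta_*^2/K$.

With these facts we write the high momentum part of $\alpha$ as $F$ times an order parameter. Splittings of this type are used to derive Ginzburg-Landau and Gross-Pitaevskii theory \cite{FHSS,BHS2}. Here we choose the order parameter so that the Pauli principle bounds it pointwise in every state. Let $S$ denote the shell $K<|p|<2K$ and its projection, and let $m_S=\int_SF\ge c\Delta_*K$. Let $\zeta(q)$ be a fixed smooth function of $q/K$, with values in $[0,1]$, equal to one for $|q|\le K$ and to zero for $|q|\ge2K$. Define the spin matrix
\begin{equation}
\psi(x)=\tau+\varphi(x),\qquad\hat\varphi(q)=\frac{\zeta(q)}{m_S}\int_{p\in S}\delta\alpha_q(p).
\end{equation}
Equivalently, $\psi$ is the convolution of $\check\zeta$ with the diagonal of the position kernel of $m_S^{-1}S\alpha\,1_{|p|<4K}$. That diagonal is bounded by $CK^3\|\alpha\|/m_S$, and $\|\check\zeta\|_{L^1}\le C$. Hence
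\begin{equation}
\|\psi\|_\infty\le CK^2/\Delta_*,\qquad\|PF\psi\|\le C .\label{psi}
\end{equation}

Consider the remainder $\Xi=P(\alpha-F\psi)$. Its kernel is $\Xi_q=(P-\zeta(q)L)\,\delta\alpha_q$, where $Lu=m_S^{-1}(\int_Su)\,PF$. We have $LF=PF$. By (\ref{F}) and the Schwarz inequality, $\|Lu\|\le C\|Pu\|$. For $|q|\le K$ the map $P-L$ annihilates $F$, so (\ref{BS}) bounds $\|\Xi_q\|^2$ by $CK^{-2}\langle\delta\alpha_q,h\,\delta\alpha_q\rangle$. For $|q|>K$, Eq.~(\ref{hq}) gives the same bound with $h_q$. Both integrands in (\ref{P}) are nonnegative, and thus
\begin{equation}
\|\Xi\|_2^2\le CK^{-2}{\cal E},\qquad\|\Xi\|\le C .\label{Xi}
\end{equation}

Now insert $P\alpha=PF\psi+\Xi$ into $\gamma=\gamma^2+\alpha\alpha^\dagger+R$, and subtract $f=f^2+F^2$. With $M(x)=\psi\psi^\dagger-1$ this gives
\begin{align}
P\delta\gamma P&=PFMFP+X+Y,\label{dec}\\
X&=P(f\delta\gamma+\delta\gamma f)P+PF\psi\,\Xi^\dagger+\Xi\,\psi^\dagger FP,\nonumber\\
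Y&=P(\delta\gamma^2+R)P+\Xi\,\Xi^\dagger\ \ge0 .\nonumber
\end{align}
The phase of $\psi$, which can vary at little cost, drops out of $M$. Each operator $A$ in (\ref{dec}) is locally trace class. We denote its density, the spin trace of $A(x,x)$, by $\varrho[A]$.

We set $n_2=\varrho[Y]$. Equations (\ref{split}) and (\ref{Xi}) give $\Tr Y\le CK^{-2}{\cal E}$, as (\ref{key}) requires. The rest, $n_1$, has three contributions.

The first is $\varrho[X]$. We use $|\varrho[A_1A_2^\dagger]|^2\le\varrho[A_1A_1^\dagger]\,\varrho[A_2A_2^\dagger]$ for $(A_1,A_2)=(Pf,P\delta\gamma)$ and $(PF\psi,\Xi)$. In both cases $\varrho[A_1A_1^\dagger]\le CK^3$, by $n\le K^3$ and by (\ref{F}) and (\ref{psi}) respectively. In both cases $\|A_2\|_2^2\le CK^{-2}{\cal E}$. Hence $\int\varrho[X]^2\le CK{\cal E}$.

The second is $\varrho[PFMFP]$. The squared Hilbert-Schmidt norms of $P\delta\gamma P$, $X$ and $Y$ are each at most $CK^{-2}{\cal E}$. For $X$ this uses (\ref{psi}), and for $Y$ it uses $\|Y\|_2^2\le\|Y\|\,\Tr Y$. By (\ref{dec}) the same bound holds for $PFMFP$, whose kernel is $(PF)(p)\hat M(q)(PF)(p-q)$. Now $M$ is square integrable, and $\hat M$ is supported in $|q|\le4K$. Restricting to $5K<|p|<6K$ and using the lower bound in (\ref{F}), we find
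\[
c\,\Delta_*^4K^{-5}\int|M|^2\le\|PFMFP\|_2^2\le CK^{-2}{\cal E}.
\]
The Fourier transform of $\varrho[PFMFP]$ is bounded by $C|\hat M(q)|\int_p(PF)^2$. Therefore
\[
\int\varrho[PFMFP]^2\le C\Delta_*^4K^{-2}\int|M|^2\le CK{\cal E}.
\]

The third is $\varrho[\delta\gamma-P\delta\gamma P]$. Here the kernel is supported where $|p|\le K$ or $|p-q|\le K$. By (\ref{low}), the integral of $[E(p)+E(p-q)]^{-1}$ over this set of $p$ is at most $CK$. The Schwarz inequality at fixed $q$ then bounds the squared $L^2$ norm of this density by $CK\,\Tr E\,\delta\gamma^2$. This proves (\ref{key}).

We can now prove (III). Positivity of $D$ gives $2D(\delta n,n_1)\le D(\delta n,\delta n)+D(n_1,n_1)$. Since $n_2\ge0$ and $w*\delta n\le{\cal N}$,
\begin{equation}
D(\delta n,\delta n)\le D(n_1,n_1)+2D(\delta n,n_2)\le C\big(K+{\cal N}K^{-2}\big){\cal E}.
\end{equation}
Fix $K$, and then ${\cal N}_*$, so that the right side is at most ${\cal E}/2$. Choose $\delta_*$ so that (\ref{key}) holds for this $K$ and $\hat w(0)n\le{\cal N}_*/2$. Equation (\ref{split}) yields $\delta\Omega\ge{\cal E}/2\ge D(\delta n,\delta n)$, which also gives the uniqueness. The Schwarz inequality gives $|w*\delta n|^2\le\int_q\hat w\int_q\hat w|\widehat{\delta n}|^2=2D(\delta n,\delta n)/g$, completing (\ref{main}). A path to a state with $\delta\Omega<0$ must pass through ${\cal N}={\cal N}_*$. There $\|w*\delta n\|_\infty\ge{\cal N}_*/2$, so $\delta\Omega\ge g{\cal N}_*^2/8$.

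For the last assertion, let $\Pi$ project on the $\ell$ lowest Dirichlet orbitals of a unit cube, with both spins. The corresponding Slater determinant has energy at most $C\ell^{5/3}-c\ell^2$, and we fix $\ell$ so that this is negative. Put $\tilde\Pi=\Pi\oplus\bar\Pi$ and $\Gamma_1=(1-\tilde\Pi)\Gamma_0(1-\tilde\Pi)+\Pi\oplus0$, which is a local state. As $(g,\rho)\to(g_c,0)$, the multipliers $f$ and $F$ tend strongly to zero on $H^1$. Hence $\Gamma_1-\Gamma_0\to\Pi\oplus(-\bar\Pi)$ in the norm that defines locality. By (\ref{dO}), $\delta\Omega(\Gamma_1)$ tends to the negative Slater energy, while ${\cal N}$ and $\delta\Omega$ stay bounded on the segment from $\Gamma_0$ to $\Gamma_1$. Decreasing $\delta_*$ if necessary, (III) is proved.

Statements (I) and (III) also hold when equal spins interact with a reduced depth $\lambda V_0$, $0\le\lambda\le1$. The case $\lambda=0$ is the one used in Ref.~\cite{Forbes}. In the proofs $\Sigma$ is multiplied by $\lambda$ and $e_H$ by $(1+\lambda)/2$. In (\ref{split}) the exchange term stays nonnegative, the pairing term is at least ${\cal P}$, and the Hartree term is at least $-D(\delta n,\delta n)$.

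The restriction to small range in (III) cannot be removed. We return to the model of Ref.~\cite{CPR}.

(IV) \emph{For the exponential well, suppose that}
\begin{equation}
g\Big(\frac{12\tilde\sigma}{\pi}-\frac5{\tilde\sigma^2}\Big)>3 .\label{inst}
\end{equation}
\emph{Then $\partial\mu/\partial n<0$, and there are local states arbitrarily close to $\Gamma_0$ with $\delta\Omega<0$. This is the case for all $\tilde\eta\ge0$ when $\tilde\sigma\ge6/5$.}

To see this, use $f(p/t)$ and $F(p/t)$ as a trial state at density $t^3n$. With $T=2\int_pp^2f$,
\[
e(t^3n)\le t^5T-t^6e_H+gt^3\int e^{-r/t}(\check f^2-\check F^2)\,d^3x ,
\]
with equality at $t=1$. Applying $t\partial_t(t\partial_t-3)$ at that point gives
\[
9n^2e''(n)\le10T-18e_H+g\int(r^2+2r)e^{-r}(\check f^2-\check F^2)\,d^3x .
\]
The last term is at most $2g\int_pf^2$. Comparison of (\ref{e}) with the Fermi sea gives $T\le\frac65\rho\tilde\sigma^2+g\rho+g\int_pF^2$. Since $\int_p(f^2+F^2)=\rho$,
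\[
9n^2e''(n)\le\rho\,\big(12\tilde\sigma^2+20g-48g\tilde\sigma^3/\pi\big).
\]
This is negative under (\ref{inst}), and $e''(n)=\partial\mu/\partial n$. For $g\ge g_c$ and $\tilde\sigma\ge6/5$ the left side of (\ref{inst}) exceeds $3.2$.

To construct a local perturbation, write $\partial_\rho f=2Fj$ and $\partial_\rho F=(1-2f)j$. The function $j$ is real and radial, with $\int_pEj^2<\infty$. Expanding (\ref{id}) to second order gives $2e''(n)=Q[j]$, where
\[
Q[j]=\big\langle2Fj,(2E+gw)\,2Fj\big\rangle+\big\langle(1-2f)j,h\,(1-2f)j\big\rangle-2g\hat w(0)\Big(\int_p2Fj\Big)^2 .
\]
By continuity of $Q$, we may replace $j$ by a smooth radial function of compact support with $Q[j]<0$. Take a real $\chi$ with $\hat\chi\in C_c^\infty$ and $\int\chi^2=1$, and put
\[
A=\tfrac12\big[j(p)\chi(\epsilon x)+\chi(\epsilon x)j(p)\big],\qquad G=\begin{pmatrix}0&A\tau\\A\tau&0\end{pmatrix},\qquad\Gamma_t=e^{tG}\Gamma_0e^{-tG}.
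\]
This is a Bogoliubov rotation, so $\Gamma_t$ is a local state with $R=0$. To first order, $\delta\gamma=t(AF+FA)$ and $\delta\alpha=t(A-Af-fA)\tau$. These kernels are supported in $|q|=O(\epsilon)$. Equations (\ref{split}) and (\ref{P}) then give
\[
\lim_{\epsilon\to0}\,\lim_{t\to0}\ \epsilon^3t^{-2}\,\delta\Omega(\Gamma_t)=Q[j]<0,
\]
which proves (IV).

The criterion (\ref{inst}) also describes the Kac limit invoked in Ref.~\cite{CPR}. Let $\tilde\sigma\to\infty$ at fixed $\tilde\eta<0$. Then $g\tilde\sigma\to1/|\tilde\eta|$, so the gas is eventually unstable whenever $\tilde\eta>-4/\pi$. The exchange and pairing energies together are at most $g\rho$ in absolute value, and hence
\begin{equation}
\frac{e}{n\epsilon_F}\to\frac35+\frac4{3\pi\tilde\eta}.
\end{equation}
At fixed $a$, this limiting energy is strictly convex in $n$ precisely for $\tilde\eta<-4/\pi$. Thus (\ref{inst}) reproduces its spinodal exactly, at $k_F|a|=\pi/4$, on the BCS side of unitarity. This is half of the first order value $\pi/2$ for a contact interaction \cite{Houbiers}, because at large range the Fock term no longer cancels the attraction between equal spins.

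At unitarity, then, the homogeneous MF gas is metastable at small range and loses its stability at some $0<k_F\sigma\le6/5$. Its Contact remains analytic when this happens, and the sharp peak seen at large range belongs to an unstable solution. We have not located this threshold exactly, and (III) does not cover $|a|\lesssim\sigma$. All our statements concern quasi-free states; the lifetime of the gas under the exact many-body dynamics is not addressed.

\end{document}
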